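# A short proof of homogenization for convex Hamilton–Jacobi equations with mixing noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeger proved that a convex, coercive Hamilton–Jacobi equation with periodic or stationary ergodic oscillations, driven by an approximate white noise, converges in law to a stochastic Hamilton–Jacobi equation. We give a short proof under the same hypotheses. It rests on one inequality between the solution operators of the noiseless equation: $S(a)S(r)\le S(a+r)\le S(r)S(a)$ for $r\ge0$. This gives stability in the driving path by a one-line induction. It also shows that homogenization forward in time implies homogenization backward in time.

## 1. Introduction

### 1.1 Statements

Fix nondecreasing functions $\underline\nu\le\overline\nu:[0,\infty)\to\mathbb R$ with $\underline\nu(\rho)\to\infty$ as $\rho\to\infty$. Let $\mathcal H$ be the set of continuous $H:\mathbb R^d\times\mathbb R^d\to\mathbb R$ such that

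$$H(\cdot,x)\text{ is convex},\qquad \underline\nu(|p|)\le H(p,x)\le\overline\nu(|p|).$$

Let $\mathcal P=\{\zeta\in C([0,\infty)):\zeta(0)=0\}$ and $\mathcal U=C(\mathbb R^d\times[0,\infty))$. With locally uniform convergence, $\mathcal H$, $\mathcal P$ and $\mathcal U$ are Polish spaces. We write $\Rightarrow$ for convergence in law. A random $H\in\mathcal H$ is *stationary ergodic* if $H(p,y,\tau_z\omega)=H(p,y+z,\omega)$ for an ergodic measure-preserving group $(\tau_z)_{z\in\mathbb R^d}$.

Fix a uniformly continuous, possibly unbounded, $u_0:\mathbb R^d\to\mathbb R$, and consider

$$du+H(Du,x)\circ d\zeta=0,\qquad u(\cdot,0)=u_0. \tag{1}$$

For piecewise $C^1$ paths $\zeta$, this is understood in the viscosity sense. For continuous paths, the *pathwise*, or *stochastic*, *viscosity solution* is obtained by extending the solution map continuously in $\zeta$; see [LS] and [S2, Appendix A]. We prove below that this extension exists.

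The main theorem is Seeger's [S2, Theorem 1.1], in its precise form [S2, Corollary 3.1].

**Theorem 1.** *Let $H\in\mathcal H$ be either deterministic and periodic in space, or stationary ergodic. Then there is a deterministic, convex, coercive $\overline H=\overline H(p)\in\mathcal H$, depending only on $H$, with the following property.*

*Let $\gamma>0$. Let $\xi$ be an almost surely piecewise continuous process such that*

$$\zeta^\varepsilon(t):=\varepsilon^\gamma\int_0^{t/\varepsilon^{2\gamma}}\xi(s)\,ds$$

*converges in law in $\mathcal P$ to a Brownian motion $B$ as $\varepsilon\to0$. No independence of $\xi$ and $H$ is assumed. Let $u^\varepsilon$ solve*

$$u^\varepsilon_t+\varepsilon^{-\gamma}H(Du^\varepsilon,x/\varepsilon)\,\xi(t/\varepsilon^{2\gamma})=0,\qquad u^\varepsilon(\cdot,0)=u_0 .$$

*Then $(u^\varepsilon,\zeta^\varepsilon)\Rightarrow(\overline u,B)$ in $\mathcal U\times\mathcal P$, where $\overline u$ is the stochastic viscosity solution of $d\overline u+\overline H(D\overline u)\circ dB=0$ with datum $u_0$.*

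For Lipschitz $\phi$ and $t\ge0$, let $S_H(\pm t)\phi$ be the solution at time $t$ of $u_t\pm H(Du,x)=0$ with datum $\phi$. This defines $S(s)=S_H(s)$ for every real $s$. As in [S2], Theorem 1 is a case of a general statement.

**Theorem 2.** (a) *For each $H\in\mathcal H$, the solution map of (1) extends uniquely to a continuous map $\Phi_H:\mathcal P\to\mathcal U$.*

(b) *Let $(H^\varepsilon,\zeta^\varepsilon)_{\varepsilon\ge0}$ be random elements of $\mathcal H\times\mathcal P$. Suppose that $(H^0,\zeta^\varepsilon)\Rightarrow(H^0,\zeta^0)$. Suppose also that, for each Lipschitz $\phi$, each $t\ge0$ and each $x$,*

$$S_{H^\varepsilon}(t)\phi(x)\to S_{H^0}(t)\phi(x)\quad\text{in probability}. \tag{2}$$

*Then $(\Phi_{H^\varepsilon}(\zeta^\varepsilon),\zeta^\varepsilon)\Rightarrow(\Phi_{H^0}(\zeta^0),\zeta^0)$.*

Like [S2], we combine this with the classical homogenization theorem, which involves no noise.

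**Theorem C** ([LPV, E, So, RT]). *Let $H$ be as in Theorem 1, and put $H^\varepsilon(p,x)=H(p,x/\varepsilon)$. Then (2) holds with a deterministic $H^0=\overline H(p)\in\mathcal H$.*

Theorem C is often stated with extra regularity or growth assumptions. The appendix gives the classical argument under exactly the present hypotheses.

*Proof of Theorem 1.* We have $u^\varepsilon=\Phi_{H^\varepsilon}(\zeta^\varepsilon)$ and $\overline u=\Phi_{\overline H}(B)$. Apply Theorems C and 2. ∎

Taking $\zeta^\varepsilon=B$ gives the version with true white noise [S2, Corollary 3.2]. The results of [S2, §4] on several noises are separate statements and are not treated here.

**Remark.** Theorem 2(b) corresponds to [S2, Theorem 3.1]. That theorem assumes (2) for both signs of $t$, locally uniformly in $(x,t)$, and uniformly over $L$-Lipschitz $\phi$.

When $H^0$ is deterministic, as in every application in [S2], our hypothesis on the paths is Seeger's: $\zeta^\varepsilon\Rightarrow\zeta^0$. When $H^0$ is random, the convergence must be joint with $H^0$. To see this, let $X=\pm1$ be a fair sign, and take $H^\varepsilon=H^0=|p|+1+X$, $u_0=0$, $\zeta^\varepsilon=Xt$ for $\varepsilon>0$, and $\zeta^0=-Xt$. The paths have the same law, but the solutions $-(1+X)t$ and $(1+X)t$ do not.

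### 1.2 Previous proofs

The main difficulty is to show that the solution depends continuously on the path, uniformly over $H\in\mathcal H$. I know of two approaches.

* **Seeger** [S2, Appendix A] builds on work of Lions and Souganidis, on [FGLS] and on [S1]. He regularizes $H$ to be smooth and uniformly convex, and uses the minimal action as a test function. This needs semiconcavity of the action, a differentiability lemma proved by characteristics, and two successive doublings of variables.

* **Gassiat, Gess, Lions and Souganidis** [GGLS, §2] give a more elementary argument, stated for $H$ globally Lipschitz in $p$ and for bounded data. They derive cancellation inequalities from the control formula, and deduce monotonicity in the path by a case analysis and an induction. They prove a spatial modulus of continuity separately, using minimizing curves. Continuity in the path follows by combining the two.

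To obtain Theorem 1, Seeger also needs to homogenize $-H$. This uses the identity $\overline{(-H)}=-\overline H$, proved in [S1] from inf-sup formulas for effective Hamiltonians. He then sums errors over random partitions and concludes with a portmanteau argument.

### 1.3 What is new

The contribution is the proof of Theorem 2 in §§3–6.

1. One induction gives both the Lipschitz dependence on the path and the gradient bound, which are the estimates of [S2, Theorem A.2]. It uses no regularization of $H$, Lagrangian, control formula or prior modulus of continuity.
2. Convergence of the backward semigroups follows from that of the forward ones. No formula for $\overline H$ is needed.
3. The solution maps converge uniformly on compact sets of paths. The probabilistic step then reduces to tightness.

Several ideas are borrowed. For their Hamiltonians, the inequalities of Lemma 3 are in [GGLS, Lemmas 2.1–2.2], who credit Lions–Souganidis and [BCJS]. We prove them directly from the fact that a.e. solutions are subsolutions, a fact also used in [S1] to change the sign of $H$. The shift $r(t)$ in §4 is the time argument of the test function in [S2, Proposition A.1]. Approximation by polygonal paths is the strategy of [S1, S2].

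## 2. Textbook facts

We use four standard facts about classical viscosity solutions [CL, L, BC]. Here $H\in\mathcal H$.

**(V1) Comparison.** Let $g$ be continuous on a compact time interval. Take a uniformly continuous subsolution and supersolution of $u_t+g(t)H(Du,x)=0$, one of them Lipschitz. If the subsolution lies below the supersolution initially, it stays below.

**(V2) Existence and finite speed.** If $\phi$ is $L$-Lipschitz, then $S(s)\phi(x)$ is well defined and $C_L$-Lipschitz in $(x,s)$, where $C_L$ depends only on $L,\underline\nu,\overline\nu$. If $\psi$ is also $L$-Lipschitz, then

$$|S(s)\phi(x)-S(s)\psi(x)|\le\max_{|y-x|\le C_L|s|}|\phi(y)-\psi(y)|.$$

**(V3) Stability.** Sub- and supersolutions are preserved under locally uniform convergence of the functions and the Hamiltonians.

**(V4) Convexity.** A Lipschitz viscosity solution satisfies its equation a.e. Conversely, a Lipschitz a.e. solution of $u_t+H(Du,x)=0$ is a viscosity subsolution, by mollification and Jensen's inequality. Applying this to $-u$ and $H(-p,x)$, a Lipschitz a.e. solution of $u_t-H(Du,x)=0$ is a viscosity supersolution.

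These facts do not require uniform continuity of $H$ in $x$. Convexity and the bounds make $H$ locally Lipschitz in $p$, uniformly in $x$, so the usual proofs localize to compact sets.

By (V1), each $S(s)$ preserves order, commutes with adding constants, and is a contraction for the sup norm. Also, $S(a)S(b)=S(a+b)$ for $a,b\ge0$.

Replacing $H$ by $H-c$ adds $c\zeta(t)$ to the solution of (1). In proving Theorem 2 we may therefore assume $\underline\nu\ge0$, and we do so in §§3–6. Then (V1) gives

$$\phi-\overline\nu(L)\,r\le S(r)\phi\le\phi\qquad\text{for }r\ge0\text{ and $L$-Lipschitz }\phi. \tag{3}$$

## 3. The inequality

**Lemma 3.** *For $r\ge0$ and $a\in\mathbb R$, as operators on Lipschitz functions,*

$$S(a)S(r)\le S(a+r)\le S(r)S(a).$$

*In particular, $S(-r)S(r)\le\mathrm{Id}\le S(r)S(-r)$.*

*Proof.* The function $w(s)=S(s)\phi$ is Lipschitz on $\mathbb R^d\times\mathbb R$. It solves $w_s+H(Dw,x)=0$ a.e., for negative as well as positive $s$.

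By (V4), $t\mapsto w(a+t)$ is a subsolution of $u_t+H=0$, and $t\mapsto w(r-t)$ is a supersolution of $u_t-H=0$. By (V1),

$$w(a+r)\le S(r)w(a),\qquad S(-t)w(r)\le w(r-t)\quad(t\ge0).$$

These are the right inequality, and the left inequality for $a=-t\le0$. For $a\ge0$, the left inequality is the semigroup law. ∎

## 4. Dependence on the path

A *polygon* is a path in $\mathcal P$ that is piecewise affine, with finitely many pieces on each bounded interval. Polygons are dense in $\mathcal P$. For a polygon $\zeta$ and a Lipschitz datum, the solution $u(t)=u(\cdot,t)$ of (1) satisfies

$$u(t)=S\big(\zeta(t)-\zeta(s)\big)u(s)\qquad\text{whenever $\zeta$ is affine on }[s,t].$$

**Proposition 4.** *Let $u,v$ be the solutions driven by polygons $\zeta,\eta$, with the same $L$-Lipschitz datum $\phi$. Put $M=\overline\nu(L)$ and $L'=\sup\{\rho:\underline\nu(\rho)\le M\}$. Then, for $0\le t\le T$,*

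$$v(t)-u(t)\le M\max_{[0,T]}(\zeta-\eta),\qquad \operatorname{Lip}u(t)\le L'.$$

*Proof.* Take any $r_0\ge\max_{[0,T]}(\zeta-\eta)$. Then $r=r_0+\eta-\zeta$ is nonnegative on $[0,T]$, and $r(0)=r_0$. We claim that

$$v(t)-Mr_0\le S(r(t))\,u(t)\qquad(0\le t\le T). \tag{4}$$

At $t=0$ this is (3). Suppose it holds at time $s$, and that both paths are affine on $[s,t]$. Put $a=\zeta(t)-\zeta(s)$ and $b=\eta(t)-\eta(s)$, so that $b+r(s)=a+r(t)$. Apply $S(b)$ to (4) at time $s$, and use both halves of Lemma 3:

$$v(t)-Mr_0\le S(b)S(r(s))u(s)\le S(a+r(t))u(s)\le S(r(t))S(a)u(s)=S(r(t))u(t).$$

This proves (4). Since $S(r(t))\le\mathrm{Id}$ by (3), the first estimate follows.

Now take $\eta=\zeta$. Then (4) says that $u(t)-Mr_0\le S(r_0)u(t)$ for all $r_0\ge0$. Applying $S(s)$ with $s\ge0$ shows that $w(s)=S(s)u(t)$ satisfies $w_s\ge-M$. Hence

$$\underline\nu(|Dw|)\le H(Dw,x)=-w_s\le M\qquad\text{a.e. in }\{s>0\}.$$

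By continuity, $w(0)=u(t)$ is $L'$-Lipschitz. ∎

*Proof of Theorem 2(a).* Write $\|\cdot\|_T$ for the sup norm over all $x$ and all times in $[0,T]$. The datum $u_0$ is a uniform limit of Lipschitz functions, and the solution map is a contraction in the datum. So Proposition 4 extends the map from polygons and Lipschitz data to all of $\mathcal P$ and the datum $u_0$. Call the extension $\Phi_H$. For every Lipschitz $\phi$,

$$\|\Phi_H(\zeta)-\Phi_H(\eta)\|_T\le 2\|u_0-\phi\|_\infty+\overline\nu(\operatorname{Lip}\phi)\,\|\zeta-\eta\|_T. \tag{5}$$

In particular, the family $(\Phi_H)_{H\in\mathcal H}$ is equicontinuous.

It remains to check that $\Phi_H(\zeta)$ is the viscosity solution when $\zeta$ is piecewise $C^1$. Choose polygons $\zeta_n$ with $e_n(t):=\int_0^t|\dot\zeta_n-\dot\zeta|\to0$ for every $t$. Let $u_n$ be the solution driven by $\zeta_n$ with an $L$-Lipschitz datum $\phi$. Since $|Du_n|\le L'$, the functions

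$$u_n\pm\big(\|u_0-\phi\|_\infty+\overline\nu(L')\,e_n(t)\big)$$

are Lipschitz super- and subsolutions of (1) on each interval where $\zeta$ and $\zeta_n$ are $C^1$. By (V1), they enclose the viscosity solution. Both converge to $\Phi_H(\zeta)$ as $n\to\infty$ and then $\phi\to u_0$. ∎

## 5. Dependence on the Hamiltonian

**Proposition 5.** *Let $H_n,H\in\mathcal H$, and write $S_n=S_{H_n}$ and $S=S_H$. Suppose that $S_n(t)\phi\to S(t)\phi$ pointwise for all $t\ge0$ and all Lipschitz $\phi$. Then $\Phi_{H_n}\to\Phi_H$ uniformly on compact subsets of $\mathcal P$.*

*Proof.* For functions on $\mathbb R^d$, write $f_n\to f$ when the $f_n$ are equi-Lipschitz and converge pointwise, hence locally uniformly. We claim that, for every $a\in\mathbb R$,

$$f_n\to f\quad\text{implies}\quad S_n(a)f_n\to S(a)f. \tag{6}$$

By (V2), it suffices to treat $f_n=f$. For $a\ge0$ this is the hypothesis.

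Let $a=-r<0$ and $h=S(-r)f$. By (V2) and Arzelà–Ascoli, it suffices to show that every subsequential limit $g$ of $S_n(-r)f$ equals $h$. We use the last assertion of Lemma 3.

* We have $f\le S_n(r)S_n(-r)f$. By (6) for $r\ge0$, this gives $f\le S(r)g$. Hence $h\le S(-r)S(r)g\le g$.
* We have $f\le S(r)h$ and $S_n(r)h\to S(r)h$. So, by (V2), at each point
$$S_n(-r)f\le S_n(-r)S(r)h=S_n(-r)S_n(r)h+o(1)\le h+o(1).$$
Hence $g\le h$.

This proves (6).

Fix a polygon and a Lipschitz datum. Applying (6) once for each affine piece shows that the solutions converge at each time. By (V2) they are equi-Lipschitz in $(x,t)$ on bounded time intervals, so they converge in $\mathcal U$. By contraction, the same holds for the datum $u_0$.

Thus $\Phi_{H_n}\to\Phi_H$ on a dense subset of $\mathcal P$. By the equicontinuity (5), the convergence is uniform on compact sets. ∎

## 6. Proof of Theorem 2(b)

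If $H_n\to H$ in $\mathcal H$, the hypothesis of Proposition 5 holds by (V1)–(V3). So $(H,\zeta)\mapsto\Phi_H(\zeta)$ is jointly continuous, and all quantities below are measurable. The continuous mapping theorem gives

$$(\Phi_{H^0}(\zeta^\varepsilon),\zeta^\varepsilon)\Rightarrow(\Phi_{H^0}(\zeta^0),\zeta^0).$$

Let $\Delta^\varepsilon(\zeta)$ be the distance in $\mathcal U$ between $\Phi_{H^\varepsilon}(\zeta)$ and $\Phi_{H^0}(\zeta)$. By Slutsky's lemma, it remains to show that $\Delta^\varepsilon(\zeta^\varepsilon)\to0$ in probability. It suffices to do so along a subsequence of any given sequence $\varepsilon_n\to0$.

For each integer $L$, choose a countable dense set of triples $(\phi,t,x)$ with $\operatorname{Lip}\phi\le L$ and $t\ge0$, using locally uniform convergence for $\phi$. Along a diagonal subsequence, the convergence (2) holds almost surely at all these triples. By (V2), it then holds almost surely at all triples simultaneously. Proposition 5 gives $\sup_K\Delta^{\varepsilon_n}\to0$ almost surely, for every compact $K\subset\mathcal P$. Hence, for $\delta>0$,

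$$\limsup_n\mathbb P\big(\Delta^{\varepsilon_n}(\zeta^{\varepsilon_n})>\delta\big)\le\sup_n\mathbb P(\zeta^{\varepsilon_n}\notin K).$$

The sequence $\zeta^{\varepsilon_n}$ converges in law in a Polish space, so it is tight. The right side can therefore be made arbitrarily small. ∎

## Appendix. Theorem C under the present hypotheses

This is the subadditive argument of [So, RT]. It is not new, and [S2] cites the result without proof.

**Reductions.** A periodic $H$ becomes stationary ergodic after a uniform random shift in the period cell. By (V2), the shift changes $S_{H^\varepsilon}(t)\phi(x)$ by $O(\varepsilon)$. So assume $H$ is stationary ergodic. By stationarity, it suffices to prove (2) at $x=0$.

We may also assume $H\ge|p|^2-k$ for some $k>0$. Indeed, put $H_k=\max(H,|p|^2-k)$. Given $L$, the Hamiltonians $H_k$ and $H$ agree on $|p|\le C_L$ for large $k$, so they have the same solutions for $L$-Lipschitz data.

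Suppose the theorem holds for each $H_k$. Linear data then show that $\overline{H_k}$ is eventually independent of $k$ on each ball. The limit $\overline H$ is convex. It satisfies (2), because $x$-independent equations preserve Lipschitz constants. In all cases $\underline\nu(|p|)\le\overline H(p)\le\overline\nu(|p|)$, by comparison with $p\cdot x-t\overline\nu(|p|)$ and $p\cdot x-t\underline\nu(|p|)$.

**The action.** Let $\Lambda(v,y)=\sup_p\,(p\cdot v-H(p,y))$. Let $A_T(y,z)$ be the infimum of $\int_0^T\Lambda(\dot\sigma,\sigma)$ over Lipschitz curves $\sigma$ from $y$ to $z$. It is upper semicontinuous in $H$, hence measurable, and it is subadditive under concatenation of curves. For every $R\ge0$,

$$R|z-y|-T\overline\nu(R)\le A_T(y,z)\le\frac{|z-y|^2}{4T}+kT. \tag{7}$$

Put $a_T(v)=A_T(-Tv,0)/T$. The Lax–Oleinik formula holds for continuous, convex, superlinear Hamiltonians [DS, §2.4]. For $t>0$ it reads

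$$S_{H^\varepsilon}(t)\phi(0)=\inf_v\big[\phi(-tv)+t\,a_{t/\varepsilon}(v)\big]. \tag{8}$$

By (7) with $R=\operatorname{Lip}\phi+1$, the infimum can be restricted to a ball independent of $\varepsilon$.

**The limit.** Apply Kingman's subadditive ergodic theorem to $A_{n-m}(-nv,-mv)$, and use (7) to pass from integer to real times. For each $v$, we get $a_T(v)\to\overline\Lambda(v)$ almost surely as $T\to\infty$.

Adding a straight segment at each end of a curve gives

$$A_{T+2}\big(z-(T+2)v,\,z\big)\le A_T(-Tv,0)+C_{z,v}.$$

So $\liminf_T a_T(v)$ is invariant under every $\tau_z$, and $\overline\Lambda(v)$ is deterministic.

Subadditivity and stationarity give $2\,\mathbb E\,a_{2T}\big(\tfrac{v+v'}2\big)\le\mathbb E\,a_T(v)+\mathbb E\,a_T(v')$. Together with (7), this shows that $\overline\Lambda$ is finite, convex and superlinear.

For $v,v'$ in a bounded set with $|v-v'|\le\delta$, prepending a segment of duration $\delta T$ gives

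$$(1+\delta)\,a_{(1+\delta)T}(v')\le a_T(v)+C\delta.$$

Use this in both directions with a finite $\delta$-net, and let $\delta\to0$. It follows that $a_T\to\overline\Lambda$ locally uniformly, almost surely.

Hence (8) converges almost surely to $\inf_v[\phi(-tv)+t\overline\Lambda(v)]$. By the Hopf–Lax formula, this equals $S_{\overline H}(t)\phi(0)$, where $\overline H$ is the Legendre transform of $\overline\Lambda$. ∎
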